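# Three-photon production within the $k_t$-factorization at NNLO accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ATLAS data on isolated three-photon production are described by collinear factorization at next-to-next-to-leading order (NNLO), and about equally well by tree-level $k_t$-factorization. The latter agreement has so far been only a numerical observation. In this work we construct a $k_t$-factorized cross section, with off-shell $q\bar q$ and $qg$ subprocesses, that equals the NNLO result up to $O(\alpha_s^3)$ in every bin of the measurement. At each higher order it also contains the six highest powers of the logarithm of the three-photon transverse momentum. The construction uses a compact formula for the annihilation of two off-shell quarks into three photons, and a local subtraction in the $qg$ channel. We also show that the tree-level calculation with the leading-order Martin–Ryskin–Watt distributions differs from NNLO already at order $\sqrt{\alpha_s}$, and depends logarithmically on the upper limit of the $k_t$ integration. The work is analytic, and takes collinear factorization and the standard transverse-momentum resummation formula as input.

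## I. Introduction

The production of three isolated photons at the LHC is a demanding test of perturbative QCD. The cross section measured by ATLAS at 8 TeV [1] lies far above the next-to-leading order (NLO) collinear prediction. Agreement is reached only at NNLO [2,3], for which the two-loop amplitudes are now known in full colour [4]. However, any fixed-order prediction diverges when the transverse momentum $K_T$ of the three-photon system goes to zero.

In the $k_t$-factorization the incoming partons carry transverse momenta from the start, and one writes

$$
d\sigma=\sum_{i,j}\int dx_1\,dx_2\,d^2k_1\,d^2k_2\;F_i(x_1,\mathbf k_1)\,F_j(x_2,\mathbf k_2)\,d\hat\sigma^*_{ij}, \tag{1}
$$

where $F_i$ are the unintegrated parton distribution functions (UPDFs) and $d\hat\sigma^*_{ij}$ is evaluated with off-shell partons.

Kord Valeshabadi, Modarres and Rezaie [5] applied Eq. (1) with the tree-level subprocesses $q\bar q\to\gamma\gamma\gamma$ and $qg\to\gamma\gamma\gamma q$. With the Martin–Ryskin–Watt UPDFs [6] at leading and next-to-leading order (LO-MRW and NLO-MRW) they obtained 86 and 65 fb, and with the parton branching UPDFs 69 fb. The NNLO value is 67 fb and the measured one is $72.6\pm6.5\pm9.2$ fb. Saleev and Karpishkov [7] found 73 fb with exactly normalized UPDFs. Both calculations simply add the two subprocesses, and omit loops and gluon emission in the hard scattering. Their agreement with NNLO therefore has no established perturbative accuracy.

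Some of the missing ingredients have been studied for other processes. Double counting between tree-level subprocesses was subtracted for one and two photons [8], and full NLO results exist with one off-shell gluon [9]. Nefedov and Saleev related the off-shell Drell–Yan hard factor to transverse-momentum dependent factorization [10]. With on-shell partons, matching of resummation to NNLO follows Collins, Soper and Sterman (CSS) [11] and is standard, see e.g. [12]. To our knowledge, NNLO accuracy has not been reached with off-shell quarks.

Our goal is to reach it for three photons, keeping both subprocesses of [5] off shell. We borrow the matching idea and the resummation coefficients from the CSS formalism. The new elements are the compact amplitude, the subtracted $qg$ cross section, the proof of accuracy, and the two errors found in the tree-level calculation.

Section II presents the UPDFs, the amplitudes and the cross section formula. In Sec. III we derive its accuracy and compare it with the earlier calculation. Section IV contains our conclusions.

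## II. Theoretical framework

We write $v^\pm=v^0\pm v^3$, $\mathbf v=v^1+iv^2$ and $\bar{\mathbf v}=v^1-iv^2$. The photons have momenta $q_i$ with sum $K$, and the incoming partons have $k_1^-=k_2^+=0$. From now on $x_{1,2}=K^\pm/\sqrt s$. As in [5], the scale is $\mu^2=K^+K^-=m_{\gamma\gamma\gamma}^2+K_T^2$. For a transverse momentum of modulus $k$ we put

$$
L=\ln\frac{\mu^2}{k^2},\qquad a_k=\frac{\alpha_s(k^2)}{2\pi},\qquad a=a_\mu .
$$

The collinear densities (PDFs) are $f_i$, and $(P\otimes f)(x)=\int_x^1 (dz/z)\,P(z)f(x/z)$. Sums over $q$ include five massless quarks and their antiquarks.

### A. MRW UPDFs and their extension to the NNLO level

The LO-MRW UPDFs used in [5] are

$$
F_i^{\rm MRW}(x,\mathbf k)=\frac{T_i\,a_k}{\pi k^2}\sum_j\int_x^1\frac{dz}{z}\,P_{ij}(z)\,f_j\Big(\frac xz,k^2\Big)\,\Theta_{ij}. \tag{2}
$$

Here $\Theta_{ii}$ imposes $z<\mu/(\mu+k)$, and $\Theta_{ij}=1$ for $i\ne j$. The Sudakov form factor $T_i$ exponentiates the virtual DGLAP term with the same cutoff [6]. As usual, $T_i=1$ for $k>\mu$.

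To extend them we use the following published result [11,13]. Let $\sigma_{\rm QCD}(r)$ be the collinear cross section with the additional cut $K_T<r\mu$. Order by order in $a$, and up to terms that vanish as $r\to0$,

$$
\sigma_{\rm QCD}(r)=\sum_q\int dx_1dx_2\,d\hat\sigma_q^{(0)}\,h_q\int_0^\infty db\;r\mu\,J_1(r\mu b)\,U_q(x_1,L_b)\,U_{\bar q}(x_2,L_b), \tag{3}
$$

$$
U_q(x,L)=\exp\Big\{-\frac12\int_0^L dL'\,\big[A(a_{k'})L'+B(a_{k'})\big]\Big\}\sum_j\big[C_{qj}(a_k)\otimes f_j(k^2)\big](x). \tag{4}
$$

Here $L_b=\ln(\mu^2b^2e^{2\gamma_E}/4)$ and $d\hat\sigma_q^{(0)}$ is the Born cross section. The hard function $h_q=1+ah_q^{(1)}+a^2h_q^{(2)}+\dots$ is fixed by the virtual amplitudes [4,13]. In the hard scheme of [13],

$$
A=2C_Fa+\dots,\quad B=-3C_Fa+\dots,\quad C_{qq}=\delta(1-z)+aC_F(1-z)+\dots,\quad C_{qg}=az(1-z)+\dots
$$

Fiducial cuts and smooth isolation affect only the vanishing terms [3,14], and charge conjugation forbids a $gg$ term. We keep $C$ and $h_q$ through two loops. We keep $A$, $B$, the splitting functions and the running coupling through three loops [15].

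Following [16], the $b$ integral can be replaced by a differential operator, because

$$
\int_0^\infty db\,kJ_1(kb)\,e^{\eta L_b}=e^{\eta L}\,e^{2\gamma_E\eta}\,\frac{\Gamma(1+\eta)}{\Gamma(1-\eta)}
=e^{\eta L}\Big[1-\tfrac23\zeta_3\eta^3-\tfrac25\zeta_5\eta^5+O(\eta^6)\Big]. \tag{5}
$$

With $\beta_0=(11C_A-2n_F)/6$, we therefore define

$$
\Sigma_q=\Big(1-\tfrac23\zeta_3\,\partial_L^3-\tfrac25\zeta_5\,\partial_L^5\Big)U_q,\qquad
\Sigma_g=e^{-\int_0^LdL'\,a_{k'}(C_AL'-\beta_0)}f_g(x,k^2). \tag{6}
$$

Our UPDFs have the differential MRW form

$$
F_i(x,\mathbf k)=-\frac{1}{\pi k^2}\,\partial_L\Sigma_i(x,L),\qquad \mu_0<k<\mu . \tag{7}
$$

They vanish for $k>\mu$. Below the starting scale $\mu_0$ they are constant, with total weight $\Sigma_i|_{k=\mu_0}$.

At fixed $f(\mu^2)$ one has $\Sigma_i=\sum_na^n\Sigma_i^{(n)}$, where $\Sigma_i^{(n)}$ is a polynomial of degree $2n$ in $L$. Correspondingly,

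$$
F_i^{(n)}=\Sigma_i^{(n)}(x,0)\,\delta^2(\mathbf k)-\Big[\frac{\partial_L\Sigma_i^{(n)}}{\pi k^2}\Big]_+ , \tag{8}
$$

with the plus prescription on the disc $k<\mu$. In particular $F_i^{(0)}=f_i\,\delta^2(\mathbf k)$, and for $k\neq0$

$$
\pi k^2F_q^{(1)}=C_F\big(L-\tfrac32\big)f_q+P_{qq}\otimes f_q+P_{qg}\otimes f_g . \tag{9}
$$

Here $P_{qq}$ includes its virtual part, $P_{qg}=T_R[z^2+(1-z)^2]$ and $T_R=1/2$.

### B. Off-shell amplitudes

The two chiralities of the quark line are mirror images, so it is enough to treat one. We use the matrices

$$
\hat v=\begin{pmatrix}v^+&\bar{\mathbf v}\\ \mathbf v&v^-\end{pmatrix},\qquad
\hat v^{-1}=\frac1{-v^2}\begin{pmatrix}-v^-&\bar{\mathbf v}\\ \mathbf v&-v^+\end{pmatrix},
$$

and the unit columns $e_1,e_2$. The quark and antiquark spinors are $\sqrt{k_1^+}\,e_2$ and $\sqrt{k_2^-}\,e_1^T$.

In the gauge-invariant rules of [17], a photon is emitted either from the quark line or from the eikonal line of one of the off-shell quarks. Removing the factor $\sqrt{k_1^+k_2^-}\,(8\pi\alpha e_q^2)^{3/2}$ and writing the polarization vectors as $\sqrt2\,\epsilon_i$, the amplitude is

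$$
\mathcal A=\sum\;\prod_{i\in S_1}\Big(-\frac{\epsilon_i^-}{q_i^-}\Big)\prod_{i\in S_2}\frac{\epsilon_i^+}{q_i^+}\;\;
e_1^T\hat k_2\;\hat\ell_l^{-1}\hat\epsilon_{c_l}\cdots\hat\ell_1^{-1}\hat\epsilon_{c_1}\hat\ell_0^{-1}\;\hat k_1e_2 . \tag{10}
$$

The sum runs over all divisions of the photons into two sets $S_1,S_2$ and an ordered list $(c_1,\dots,c_l)$. The momenta are $\ell_0=k_1-\sum_{S_1}q_i$ and $\ell_j=\ell_{j-1}-q_{c_j}$.

We choose the gauge $\epsilon_i^-=0$, so that $S_1$ is empty. The two helicities and their eikonal factors $w_i=\epsilon_i^+/q_i^+$ are

$$
\hat\epsilon_i^{\uparrow}=\begin{pmatrix}q_i^+/\mathbf q_i&0\\1&0\end{pmatrix},\quad w_i^\uparrow=\frac1{\mathbf q_i};\qquad
\hat\epsilon_i^{\downarrow}=\begin{pmatrix}q_i^+/\bar{\mathbf q}_i&1\\0&0\end{pmatrix},\quad w_i^\downarrow=\frac1{\bar{\mathbf q}_i}.
$$

Since $\hat\epsilon^\uparrow e_2=0$, a non-empty list must begin with a $\downarrow$ photon. Put $\mathcal A=w_1w_2w_3R$. For three $\uparrow$ photons only the empty list survives, and $R=\bar{\mathbf k}_2$.

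Now let photon $m$ be $\downarrow$ and photons $i,j$ be $\uparrow$. With $\mathbf t=\mathbf q_j-\mathbf k_2$, the denominators are

$$
D_m=|\mathbf k_1-\mathbf q_m|^2+q_m^-(q_i^++q_j^+),\qquad D_{mi}=|\mathbf t|^2+q_j^+(q_m^-+q_i^-). \tag{11}
$$

The four types of list contribute to $R$ as follows:

$$
\begin{aligned}
\emptyset:&\quad \bar{\mathbf k}_2,\\
(m):&\quad \bar{\mathbf q}_m\bar{\mathbf k}_2(\mathbf k_1-\mathbf q_m)/D_m,\\
(m,i):&\quad \frac{\bar{\mathbf q}_mq_m^-}{D_mD_{mi}}\,\Big\{\bar{\mathbf k}_2\,(q_i^+\mathbf t-q_j^+\mathbf q_i)\Big\},\\
(m,i,j):&\quad \frac{\bar{\mathbf q}_mq_m^-}{D_mD_{mi}}\,\Big\{-q_j^+\big[(q_m^-+q_i^-)q_i^++\bar{\mathbf t}\,\mathbf q_i\big]\Big\}.
\end{aligned}
$$

Using $\bar{\mathbf k}_2=\bar{\mathbf q}_j-\bar{\mathbf t}$, the two braces add up to $\bar{\mathbf q}_j(q_i^+\mathbf t-q_j^+\mathbf q_i)-q_i^+D_{mi}$. Summing over both orders of $(i,j)$, we obtain

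$$
R_m=\bar{\mathbf k}_2+\frac{\bar{\mathbf q}_m}{D_m}\Big[\bar{\mathbf k}_2(\mathbf k_1-\mathbf q_m)-q_m^-(K^+-q_m^+)
+q_m^-\sum_{(i,j)}\bar{\mathbf q}_j\,\frac{q_i^+(\mathbf q_j-\mathbf k_2)-q_j^+\mathbf q_i}{D_{mi}}\Big]. \tag{12}
$$

The remaining helicities follow by reading the quark line backwards, that is, by transposing Eq. (10) about the antidiagonal. This exchanges the two eikonal lines and the components $v^\pm$. It also turns $\epsilon^\uparrow$ into $\epsilon^\downarrow$, up to a phase and a gauge term. Let $\tilde R_m$ denote Eq. (12) with $\mathbf k_1\leftrightarrow\mathbf k_2$ and $+\leftrightarrow-$. The sum over all eight helicities is then

$$
H(\mathbf k_1,\mathbf k_2)=\sum|\mathcal A|^2=\frac{|\mathbf k_1|^2+|\mathbf k_2|^2+\sum_{m=1}^3\big(|R_m|^2+|\tilde R_m|^2\big)}{|\mathbf q_1|^2|\mathbf q_2|^2|\mathbf q_3|^2}. \tag{13}
$$

As a check, put $\mathbf k_2=0$. The sum in Eq. (12) becomes $(q_i+q_j)^2/K^-$, while $D_m=K^-(K^+-q_m^+)-(q_i+q_j)^2$. Hence $R_m=-\bar{\mathbf q}_mq_m^-/K^-$, and for $\mathbf k_1=\mathbf k_2=0$ Eq. (13) gives the known on-shell result [18]. Related helicity amplitudes with one off-shell leg, or with four legs in all, were found in [19]. Reference [7] evaluated the present square by computer algebra without giving a formula.

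For $qg\to\gamma\gamma\gamma q$, let $p$ be the momentum of the final quark. The Ward identity allows the gluon polarization to be replaced by the transverse unit vector $\mathbf n=\mathbf k_2/|\mathbf k_2|$. Since $n^-=0$, no eikonal terms remain. With the same normalization, and with the strong coupling and colour matrix removed,

$$
\mathcal B=\sum\chi\,V_4\hat\ell_3^{-1}V_3\hat\ell_2^{-1}V_2\hat\ell_1^{-1}V_1e_2,\qquad \chi=\frac{(p^-,\,-\bar{\mathbf p})}{\sqrt{p^-k_2^-}}. \tag{14}
$$

The sum is over the 24 orderings $(V_1,\dots,V_4)$ of $\hat\epsilon_1,\hat\epsilon_2,\hat\epsilon_3,\hat n$, and the $\ell_j$ are the momenta along the line.

Define $\ell=k_2-p$ and $z=K^-/k_2^-$, so that $\boldsymbol\ell=\mathbf K-\mathbf k_1$ and

$$
D\equiv-\ell^2=|\boldsymbol\ell|^2+p^+K^-=\frac{(1-z)|\boldsymbol\ell|^2+z|\mathbf p|^2}{1-z}.
$$

The terms with $V_4=\hat n$ contain the row $\chi\,\hat n\,\hat\ell^{-1}=(\rho,\rho')$, where

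$$
\rho=\frac{z\,\bar{\mathbf p}\,\mathbf n+(1-z)\,\bar{\mathbf n}\,\boldsymbol\ell}{\sqrt{1-z}\;D},\qquad
\rho'=\frac{\bar{\mathbf p}\,(\mathbf p\,\bar{\mathbf n}-\mathbf n\,\bar{\boldsymbol\ell})}{\sqrt{1-z}\;k_2^-D}. \tag{15}
$$

Averaging over the direction of $\boldsymbol\Delta=\boldsymbol\ell-z\mathbf k_2$ gives

$$
\frac{\langle|\rho|^2\rangle}{1-z}=\frac{[z^2+(1-z)^2]\,|\boldsymbol\Delta|^2+4z^2(1-z)^2|\mathbf k_2|^2}{\big[\,|\boldsymbol\Delta|^2+z(1-z)|\mathbf k_2|^2\big]^2}, \tag{16}
$$

which is the splitting function of Catani and Hautmann [20]. We use its unaveraged form as a subtraction term.

### C. Method of calculation and experimental cuts

The cuts are those of [1,5]:

1. The ordered photons have $E_T>27$, $22$ and $15$ GeV.
2. Each photon has $|\eta|<1.37$ or $1.56<|\eta|<2.37$.
3. The photons satisfy $\Delta R_{ij}>0.45$ and $m_{\gamma\gamma\gamma}>50$ GeV.
4. Smooth isolation [21], denoted by $\Theta_{\rm iso}$, limits the partonic $E_T$ within $\Delta R\le0.4$ of a photon to $10\ {\rm GeV}\times(1-\cos\Delta R)/(1-\cos0.4)$.

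By a *bin* we mean this region, or its restriction to an interval of a measured $E_T$, $\Delta\phi$, $|\Delta\eta|$ or invariant mass.

We parametrize the photons by $x_1$, $x_2$, $\mathbf K$ and five dimensionless variables $\Omega$ in their Collins–Soper rest frame. The function $h_q$ is evaluated at the Born point with the same $x_1,x_2,\Omega$. If that point fails the cuts we set $h_q=1$, so its coefficients are bounded.

Our cross section is

$$
\boxed{\;\sigma=\sigma_{q\bar q}+\sigma_{qg}+Y\;} \tag{17}
$$

The first two terms come from Eq. (1), with flux $2k_1^+k_2^-$ and the usual spin and colour averages. With $d\Phi=\prod_id^2q_i\,dy_i$ and $\mathcal N_q=\alpha^3e_q^6/(\pi^2N_cs)$, they are

$$
\frac{d\sigma_{q\bar q}}{d\Phi}=\sum_q\mathcal N_q\,h_q\int d^2k_1\,F_q(x_1,\mathbf k_1)\,F_{\bar q}(x_2,\boldsymbol\ell)\,H(\mathbf k_1,\boldsymbol\ell), \tag{18}
$$

$$
\begin{aligned}
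\frac{d\sigma_{qg}}{d\Phi}={}&\frac{aT_R}{\pi}\sum_q\mathcal N_q\int d^2k_1\,d^2p\,\frac{dp^-}{p^-}\;F_g\Big(\frac{x_2}{z},\boldsymbol\ell+\mathbf p\Big)\\
&\times\Big[F_q\Big(x_1+\frac{p^+}{\sqrt s},\mathbf k_1\Big)\,\Theta_{\rm iso}\sum|\mathcal B|^2-F_q(x_1,\mathbf k_1)\,|\rho|^2H(\mathbf k_1,\boldsymbol\ell)\Big]+(1\leftrightarrow2).
\end{aligned} \tag{19}
$$

Here $(1\leftrightarrow2)$ exchanges the protons, and $dp^-/p^-=dz/[z(1-z)]$. The second term in the bracket is the subtraction. The calculation of [5] is recovered by dropping it and $Y$, setting $h_q=1$, and using the UPDFs chosen there.

The last term of Eq. (17) supplies the remaining real radiation:

$$
Y=\lim_{r\to0}\,\big[\sigma_{\rm QCD}-\sigma_{q\bar q}-\sigma_{qg}\big]_{2}^{K_T>r\mu}, \tag{20}
$$

where $[\;]_2$ denotes the expansion through $a^2$, obtained for Eqs. (18) and (19) by inserting Eq. (8). At $K_T>0$ the collinear term needs only the NLO calculation of $\gamma\gamma\gamma+$jet. Thus the NNLO cross section is not an input, and the existence of the limit has to be shown.

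At first order $Y$ has no gluon-initiated part. Indeed, at $\mathbf k_2=0$ the average of $T_R|\rho|^2/(1-z)$ over $\mathbf n$ is $P_{qg}(z)/|\boldsymbol\ell|^2$. The subtraction then cancels the last term of Eq. (9) in Eq. (18), and leaves the exact on-shell $qg$ cross section. Hence, with $L=\ln(\mu^2/K_T^2)$,

$$
\frac{dY^{(1)}}{d\Phi}=\frac{d\sigma^{(1)}_{q\bar q\to\gamma\gamma\gamma g}}{d\Phi}
-\sum_q\frac{\mathcal N_q}{\pi K_T^2}\Big\{\big[C_F(L-\tfrac32)f_q+P_{qq}\otimes f_q\big](x_1)\,f_{\bar q}(x_2)\,H(\mathbf K,0)+(1\leftrightarrow2)\Big\}.
$$

Orders in $\alpha_s$ are counted as usual in renormalization-group improved perturbation theory. We let $a\to0$ with the hard scales, the input PDFs at $\mu_0$ and the ratio $a_{\mu_0}/a$ fixed. Then $a_k=O(a)$ for $k\ge\mu_0$, and $\mu_0/\mu$ is exponentially small in $1/a$.

We assume that the PDFs, and their convolutions with finitely many of the above kernels, are uniformly bounded together with two $x$ derivatives. This is required only at the $x$ values allowed by the cuts, with the PDFs extended by zero beyond $x=1$. The symbol $\lesssim$ hides constants that may depend on $s$ and the cuts, but not on $a$.

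## III. Results and discussions

We shall show that in every bin

$$
\sigma=\sigma_{\rm NNLO}+O(\alpha_s^3). \tag{21}
$$

Moreover, with the additional cut $K_T<r\mu$, order by order and up to terms that vanish with $r$,

$$
\sigma(r)-\sigma_{\rm QCD}(r)=\sum_{n\ge3}a^n\sum_{m=0}^{2n-6}c_{nm}\ln^m\frac1r . \tag{22}
$$

That is, all terms $\alpha_s^n\ln^m r$ with $m\ge2n-5$ are correct for every $n$.

A formal expansion does not prove Eq. (21). The UPDFs are concentrated at $L\sim a^{-1/2}$, so every logarithm of $k$ left in an off-shell cross section costs half a power of $a$. This counting is familiar from jet merging [22]. We therefore begin by showing that no such logarithm is left.

### A. Regularity of the off-shell cross sections

From here on, transverse momenta of incoming partons are measured in units of $\mu$. By Eq. (11) and the cuts, $D_m$ and $D_{mi}$ are bounded away from zero. Hence $H$ is smooth on the whole integration region.

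For the $qg$ channel, the Cauchy–Schwarz inequality applied to Eq. (15) gives

$$
|\rho|^2\le\frac1D=\frac1{|\boldsymbol\ell|^2+p^+K^-},\qquad |\rho'|\le\frac2{K^-}. \tag{23}
$$

Let $\Psi=\sum\hat\epsilon\,\hat\ell_2^{-1}\hat\epsilon\,\hat\ell_1^{-1}\hat\epsilon\,e_2$ be the sum of the six three-photon strings. Every other term of Eq. (10) is proportional to the antiquark transverse momentum, so

$$
\mathcal A(\mathbf k_1,\boldsymbol\ell)=-\Psi_1+O(|\boldsymbol\ell|).
$$

The terms of Eq. (14) with $V_4=\hat n$ contain the same strings, with $k_1^+$ increased by $p^+$. They add up to $-(\rho,\rho')\,[\Psi+O(p^+)]$. By Eq. (23), this equals $\rho\mathcal A+O(1)$ for $p^+\le\sqrt s$.

In the other terms of Eq. (14), the only denominator that can vanish is $(p+q_i)^2$. Its numerator is $\bar u(p)\,[2\epsilon_i\cdot p-(\gamma\cdot q_i)(\gamma\cdot\epsilon_i)]$, which is $O(\sqrt{p\cdot q_i})$. Therefore

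$$
\mathcal B=\rho\,\mathcal A(\mathbf k_1,\boldsymbol\ell)+O\Big(1+\sum_i(p\cdot q_i)^{-1/2}\Big). \tag{24}
$$

Let $E$ be the quark energy in units of $\mu$, $\theta$ its angle to the second proton and $\theta_i$ its angle to photon $i$. Then $p^+\sim E\theta^2$ and $p\cdot q_i\sim E\theta_i^2$, and isolation requires $\theta_i^2\gtrsim E$.

Replace $F_q$ in the bracket of Eq. (19) by a function $\varphi(x)$, and let $\|\varphi\|$ be its supremum plus its Lipschitz constant. The $|\rho|^2$ terms cancel apart from two remainders:

- The shift of $x_1$ gives $p^+|\rho|^2\lesssim1$.
- Inside the isolation cones, which stay away from the beams, $|\rho|^2\lesssim1/E$.

With Eq. (24), the bracket is consequently bounded by a constant times

$$
\frac{\|\varphi\|}{E}\Big[\frac1\theta+\sum_i\frac1{\theta_i^2+E}\Big], \tag{25}
$$

uniformly in $\mathbf k_1$, $\mathbf k_2$ and $\mathbf n$. This is integrable with the measure $d^2p\,dp^-/p^-\propto E\,dE\,d\cos\theta\,d\phi$. For $p^+>\sqrt s$ only the subtraction survives. There it is $O(1/p^+)$ and $|\mathbf p|$ is bounded. Altogether, the region in which $E<\varepsilon$, $\theta<\varepsilon$ or $p^+>\mu/\varepsilon$ contributes $O(\varepsilon\ln(1/\varepsilon))$.

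Now perform the integrals over $\Omega$ and $p$ first. Each of $\sigma_{q\bar q}$ and $\sigma_{qg}/a$ becomes a sum of terms

$$
\langle G;F,F'\rangle=\int d^2k_1\,d^2k_2\int dx_1dx_2\;G(\mathbf k_1,\mathbf k_2)\big[F(\cdot,\mathbf k_1),F'(\cdot,\mathbf k_2)\big],
$$

where $G$ is a bilinear form on Lipschitz functions of $x$. Let $\|G\|$ be its norm integrated over $x_1,x_2$. We have just seen that $\|G\|$ is bounded.

Shift $\mathbf k_1$ and $\mathbf k_2$ by at most $\delta$, at fixed $x_1,x_2,\Omega,p$ and $\mathbf n$. The $x$ arguments of the UPDFs do not change, and the photon momenta move by $O(\delta)$. Outside the $\varepsilon$ region all denominators that vary exceed a power of $\varepsilon$. Where no cut is crossed, the integrand therefore changes by $O(\varepsilon^{-N}\delta)$ for some $N$.

Each cut has the form $g>0$, with $g$ analytic and not identically zero at fixed $\mathbf k_1,\mathbf k_2$. It can be crossed only where $|g|\lesssim\varepsilon^{-N}\delta$. By the Weierstrass preparation theorem and compactness, this set has measure $O(\varepsilon^{-N}\delta^{\gamma_0})$ for some $0<\gamma_0\le1$. After enlarging $N$, the change of $G$ is bounded by $\varepsilon\ln(1/\varepsilon)+\varepsilon^{-N}\delta^{\gamma_0}$. Choosing $\varepsilon=\delta^{\gamma_0/(N+1)}$ gives

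$$
\|G(\mathbf k_1,\mathbf k_2)-G(\mathbf k_1',\mathbf k_2')\|\lesssim\delta^{2\gamma} \tag{26}
$$

for some $0<\gamma<1/2$. The UPDFs are azimuthally symmetric, so in the $qg$ channel we may average $G$ over $\mathbf n$. This preserves Eq. (26) and makes $G(\mathbf k_1,0)$ unambiguous.

### B. Expansion in the strong coupling

Write

$$
G(\mathbf k_1,\mathbf k_2)=G(0,0)+[G(\mathbf k_1,0)-G(0,0)]+[G(0,\mathbf k_2)-G(0,0)]+\Delta G . \tag{27}
$$

Equation (26) gives $\|\Delta G\|\lesssim\min(|\mathbf k_1|,|\mathbf k_2|)^{2\gamma}\le|\mathbf k_1|^\gamma|\mathbf k_2|^\gamma$. It follows that

$$
|\langle G;F,F'\rangle|\lesssim\|F\|_\gamma\|F'\|_\gamma,\qquad
\|F\|_\gamma=\Big\|\int d^2k\,F\Big\|+\int d^2k\,k^\gamma\|F(\cdot,\mathbf k)\| , \tag{28}
$$

with the norms maximized over the allowed $\mu$. Every coefficient in Eq. (8) has a finite norm.

Next we bound the remainder of the UPDFs. The product $W$ of the exponential in Eq. (4) and $f(k^2)$ obeys

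$$
\partial_LW=-\Big[\tfrac12A(a_k)L+\tfrac12B(a_k)+P(a_k)\otimes\Big]W ,
$$

where $P(a_k)$ is the full DGLAP kernel. The gluon obeys an equation of the same form. The coefficients are $O(a(1+L))$, and $W$ and its convolutions are bounded.

We iterate the integrated equation three times and expand $a_k$ in the same way. The remainder after order $a^2$ is $O(a^3(1+L)^6)$. The same equation expresses all $L$ derivatives, so the remainders of $\Sigma_i$ and $\partial_L\Sigma_i$ are also $a^3$ times a polynomial bound in $L$. The weight $k^\gamma=e^{-\gamma L/2}$ makes any such bound integrable, and makes the region $k<\mu_0$ exponentially small. Hence

$$
\big\|F_i-F_i^{(0)}-aF_i^{(1)}-a^2F_i^{(2)}\big\|_\gamma=O(a^3).
$$

Together with Eq. (28), this gives

$$
\sigma_{q\bar q}+\sigma_{qg}=[\sigma_{q\bar q}+\sigma_{qg}]_2+O(a^3). \tag{29}
$$

### C. Small transverse momentum and NNLO accuracy

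We now impose $K_T<r\mu$ and work at an arbitrary fixed order in $a$.

In the $qg$ channel this cut confines $\mathbf p$ to a disc of radius $r$ around $\mathbf k_1+\mathbf k_2$. Moving the centre by $\delta$ changes the disc on an area $O(\delta)$, so Eq. (26) holds uniformly in $r$. Removing the same $\varepsilon$ region as before also gives $\|G\|\lesssim\varepsilon\ln(1/\varepsilon)+\varepsilon^{-N}r^2$, which is a positive power of $r$ for suitable $\varepsilon$. The geometric mean of the two bounds gives Eq. (28) with $\gamma/2$ in place of $\gamma$ and a constant that vanishes with $r$. Thus every coefficient of $\sigma_{qg}(r)$ tends to zero.

In the $q\bar q$ channel we first replace $G$ by $G(0,0)$. The error has the kernel

$$
X(\mathbf k_1,\mathbf k_2)=\Theta(r-|\mathbf k_1+\mathbf k_2|)\,[G(\mathbf k_1,\mathbf k_2)-G(0,0)].
$$

We decompose $X$ as in Eq. (27) and integrate against Eq. (8), whose densities are powers of $L$ divided by $k^2$. In the following estimates $k_i=|\mathbf k_i|$ and logarithms are not displayed. We have $X(0,0)=0$, and the single differences give $\int_0^rdk\,k^{\gamma-1}\sim r^\gamma$. For $\Delta X$ it is enough to consider $k_2\le k_1$.

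- If $k_1>2r$, then $\Delta X=X(\mathbf k_1,\mathbf k_2)-X(0,\mathbf k_2)$. The first term confines $\mathbf k_2$ to a disc of radius $r$ around $-\mathbf k_1$, and gives $r^2\int_{2r}^1dk_1\,k_1^{\gamma-3}\sim r^\gamma$. The second also gives $r^\gamma$.
- If $k_1<2r$, then $\|\Delta X\|\lesssim k_2^\gamma+r^\gamma\,\Theta(k_2-|k_1-r|)$. The step function requires $k_1>r/2$ and leaves an integrable logarithm at $k_1=r$. Both terms give $r^\gamma$.

The replacement is therefore allowed, and $G(0,0)$ is just the integral of $h_q\,d\hat\sigma_q^{(0)}$ over the bin. We may also continue the coefficients (8) beyond $k=\mu$. This adds only configurations with two large and nearly opposite transverse momenta, which contribute $O(r^2)$. The convolution of the two UPDFs then becomes a product in $b$ space, so $\sigma_{q\bar q}(r)$ takes the form of Eq. (3).

It remains to count the truncation errors. Assign to $a^nL^m$ the depth $2n-m\ge0$. Depth is additive in products, each $\partial_L$ raises it by one, and the transformation (5) never lowers it. The omitted terms are:

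- the derivatives of order six and higher in Eq. (5);
- the $a^3$ terms of $C$ and $h_q$;
- the four-loop terms of $A$, which start at $a^4L^2$;
- those of $B$ and $P$, which start at $a^4L$;
- those of the running coupling, which start at $a^5L^3$.

All have depth at least six. Hence Eq. (22) holds for $\sigma_{q\bar q}(r)+\sigma_{qg}(r)$.

No term of order $a^2$ or lower has depth six. The difference $[\sigma_{\rm QCD}-\sigma_{q\bar q}-\sigma_{qg}]_2$ in the region $K_T<r\mu$ therefore vanishes with $r$. The limit (20) thus exists, and

$$
Y=\sigma_{\rm NNLO}-[\sigma_{q\bar q}+\sigma_{qg}]_2 .
$$

Adding Eq. (29) proves Eq. (21). Since the part of $Y$ at $K_T<r\mu$ vanishes with $r$, Eq. (22) follows as well.

### D. Comparison with the tree-level calculation

Consider the calculation of [5] with the UPDFs (2) and a fixed upper limit $k_{\max}$. It can be written as

$$
\sigma_{\rm tree}=\sigma_{q\bar q}\big|_{h_q=1}+\sigma_{qg}+\sigma_{\rm dc},
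$$

where $\sigma_{\rm dc}$ is the subtraction term of Eq. (19) taken with a plus sign. The bounds of Sec. III A still hold, with constants that depend on $k_{\max}$.

For $k<\mu$, the DGLAP equation gives

$$
\pi k^2F_i^{\rm MRW}=-\partial_L(T_if_i)+T_i\,O\big(ae^{-L/2}+a^2\big).
$$

The first error comes from the cutoff on $z$, and the second from higher-order evolution of the PDFs. For $\mu<k<k_{\max}$ the UPDFs are $O(a)$. Hence $\|F_i^{\rm MRW}-f_i\delta^2\|_\gamma=O(a)$. By Eq. (28), the first two terms of $\sigma_{\rm tree}$ equal $\sigma_{\rm LO}+O(a)$.

In $\sigma_{\rm dc}$ we integrate over $\boldsymbol\Delta$ at fixed $\mathbf k_2$. By Eq. (16), the kernel integrates to $P_{qg}(z)\,L+O(1+|\ln(1-z)|)$, where $L$ refers to the gluon. By Eq. (26), setting $\boldsymbol\ell=0$ in the $q\bar q$ cross section multiplying it costs no more than this error. Thus

$$
\sigma_{\rm dc}=a\sum_q\int dx_1dx_2\,d\hat\sigma_q^{(0)}\big[f_q(x_1)\,(P_{qg}\otimes\Lambda_g)(x_2)+(1\leftrightarrow2)\big]+O\big(a+a^2\|\Lambda_g\|\big),
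$$

with $\Lambda_g=\int_{k<\mu}d^2k\,L\,F_g$.

For LO-MRW, $\ln T_g=-aC_AL^2/2+O(a+aL+a^2L^3)$ and $f_g(k^2)=f_g(\mu^2)+O(aL)$. Integrating by parts and rescaling $L$ by $a^{-1/2}$,

$$
\Lambda_g=\int dL\,T_g\,f_g(k^2)+O(1)=\sqrt{\frac{\pi}{2aC_A}}\;f_g(\mu^2)+O(1).
$$

Therefore

$$
\sigma_{\rm tree}-\sigma_{\rm NNLO}=\frac12\sqrt{\frac{\alpha_s}{C_A}}\,\sum_q\int dx_1dx_2\,d\hat\sigma_q^{(0)}\big[f_q(x_1)(P_{qg}\otimes f_g)(x_2)+(1\leftrightarrow2)\big]+O(\alpha_s). \tag{30}
$$

This positive term is the $g\to q\bar q$ splitting, counted once in the antiquark UPDF and again in the $qg$ subprocess. It is parametrically larger than the whole NLO correction.

We have evaluated its coefficient only for LO-MRW, but its order is more general. Suppose a non-negative, normalized gluon UPDF has a fraction $O(a(1+L)^2)$ of its weight above $k=\mu e^{-L/2}$. Then at least half of the weight lies at $L\gtrsim a^{-1/2}$, and $\Lambda_g\gtrsim a^{-1/2}f_g$.

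The second error comes from large $k$, where we restore physical units. For $|\mathbf k_1|=k\gg\mu$ at fixed photon momenta, Eq. (12) gives $R_m=\bar{\mathbf k}_2+O(\mu)$, so $H\to8k^2/\prod_i|\mathbf q_i|^2$. For $k>\mu/x$ only the uncut $P_{qg}$ term of Eq. (2) survives in the quark UPDF. Equation (18) then gives, up to relative corrections $O(\mu/k)$,

$$
\frac{\partial}{\partial\ln k_{\max}^2}\frac{d\sigma_{q\bar q}}{d\Phi}
=\frac{8a_k^2}{\pi}\sum_q\mathcal N_q\,\frac{(P_{qg}\otimes f_g)(x_1,k^2)\,(P_{qg}\otimes f_g)(x_2,k^2)}{|\mathbf q_1|^2|\mathbf q_2|^2|\mathbf q_3|^2}\Bigg|_{k=k_{\max}}. \tag{31}
$$

There is no power suppression. At order $\alpha_s^2$ the LO-MRW cross section diverges logarithmically with $k_{\max}$. The importance of the LO-MRW tail was noticed in [5] and, for heavy flavour, in [23]. Equation (31) gives its asymptotic form for this process.

Since Eq. (31) does not depend on the photon azimuths, it fills the regions $\Delta\phi^{\gamma_1\gamma_2}<2\pi/3$ and $\Delta\phi^{\gamma_2\gamma_3}>2\pi/3$, which are empty at Born level. These are the regions where [5] found that LO-MRW fails to describe the data. This suggests an explanation of that failure, although only a numerical study could establish it.

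Table I collects the results.

| Calculation | Off-shell partons | Difference from NNLO in a bin | Terms $\alpha_s^n\ln^m r$ shown to be correct |
|---|---|---|---|
| Tree level, LO-MRW [5] | yes | $O(\sqrt{\alpha_s})$, depends on $k_{\max}$ | not established |
| NNLO collinear [2,3] | no | 0 | $n\le2$ |
| Eq. (17) | yes | $O(\alpha_s^3)$ | all $n$, with $m\ge2n-5$ |

*Table I. Perturbative accuracy of the three-photon predictions.*

## IV. Conclusions

In this work we constructed a $k_t$-factorized three-photon cross section, Eq. (17), in which the $q\bar q$ and $qg$ subprocesses have their exact off-shell tree amplitudes. We showed that it equals the NNLO collinear result up to $O(\alpha_s^3)$ in every ATLAS bin, and that it contains six towers of logarithms of $K_T$ to all orders. The main step was that the subtracted $qg$ cross section has no logarithm of the parton transverse momenta. Without the subtraction, the LO-MRW calculation has the $\sqrt{\alpha_s}$ error of Eq. (30). The compact amplitude also revealed its cutoff dependence, Eq. (31).

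The loop corrections and the remaining real emissions enter Eq. (17) on shell, which the derivation shows to be sufficient at this accuracy. We make no claim about small-$x$ logarithms beyond NNLO, or about positivity of the UPDFs (7). We have not evaluated Eq. (17) numerically, so the size of its $O(\alpha_s^3)$ terms at LHC energies remains to be determined.
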